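\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sP}{\mathscr P}
\newcommand{\sR}{\mathscr R}
\newcommand{\sS}{\mathscr S}
\newcommand{\sD}{\mathscr D}
\newcommand{\Mat}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Galois groups of differential central simple algebras by linear descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a differential field of characteristic zero with algebraically closed
constants, $A$ a differential central simple $F$-algebra, and $K$ the Picard-Vessiot
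extension of the differential module $A$. A theorem of Michel and Srinivasan
identifies $K$ as the smallest differential splitting field of $A$ without new
constants, and relates its Galois group to the right ideals, the maximal subfields and
the splitting of $A$. We give a short proof of the whole theorem. Row reduction takes
the place of the Tannakian formalism, and no projective representations, liouvillian
extensions, Severi-Brauer varieties or pushforwards of torsors are needed. We also
prove directly their classification of the algebras split by a given Picard-Vessiot
extension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a differential field (a \emph{$\delta$-field}) of characteristic
zero whose field of constants $C=F^\delta$ is algebraically closed. Every derivation
is written $\delta$, and a superscript $\delta$ denotes its kernel. A
\emph{$\delta$-$F$-module} is a finite dimensional $F$-space $M$ with an additive map
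$\delta$ satisfying $\delta(fx)=\delta(f)x+f\delta(x)$. It is \emph{trivial} if
$\dim_C M^\delta=\dim_F M$. For a $\delta$-field extension $L$ of $F$, we give
$M_L=M\otimes_F L$ the derivation $x\otimes l\mapsto \delta x\otimes l+x\otimes\delta l$.

A \emph{$\delta$-$F$-central simple algebra} of degree $n$ is a central simple
$F$-algebra $A$ of dimension $n^2$ with a derivation extending that of $F$. Its
\emph{$\delta$-right ideals} are its $\delta$-stable right ideals. A \emph{maximal
subfield} of $A$ is a subfield of degree $n$ over $F$ (see Remark~\ref{convention}).
The $\delta$-field $L$ \emph{splits} $A$ if $A_L$ is isomorphic, as an $L$-algebra
with derivation, to $\Mat_n(L)$ with the entrywise derivation $\delta^c$.

Choose a basis of a $\delta$-$F$-module $M$ of dimension $m$. In coordinates, $\delta$
is $y\mapsto\delta^c y-Py$ for some $P\in\Mat_m(F)$. A \emph{fundamental matrix} for
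$M$ over $L$ is a matrix $Y\in\GL_m(L)$ with $\delta^cY=PY$. Equivalently, the columns
of $Y$ are the coordinates of an $L$-basis of $M_L$ consisting of constants. A
\emph{Picard-Vessiot extension} for $M$ is a $\delta$-field $K=F(Y)$, generated by the
entries of a fundamental matrix, with $K^\delta=C$. Its \emph{$\delta$-Galois group}
$\sG$ consists of the $F$-automorphisms of $K$ commuting with $\delta$. This is a
linear algebraic group over $C$, and we write $\sG^0$ for its identity component. The
\emph{Picard-Vessiot ring} is $\sR=F[Y,1/\det Y]$. It is a \emph{trivial torsor} if
its spectrum has an $F$-point, that is, if there is an $F$-algebra homomorphism
$\sR\to F$.

Our purpose is to simplify the proof of the following result.

\begin{theorem}[{Michel and Srinivasan \cite[Theorem 1.1]{MS24}}]\label{main}
Let $A$ be a $\delta$-$F$-central simple algebra of degree $n$, and let $K$, $\sG$ and
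$\sR$ be the Picard-Vessiot extension, the $\delta$-Galois group and the Picard-Vessiot
ring of the $\delta$-$F$-module $A$. Let $F^0$ be the algebraic closure of $F$ in $K$,
and let $L\supseteq F$ be a $\delta$-field with $L^\delta=C$.
\begin{enumerate}[(i)]
\item $L$ splits $A$ if and only if the $\delta$-$L$-module $A_L$ is trivial.
\item $L$ splits $A$ if and only if there is an embedding of $\delta$-fields $K\to L$
over $F$.
\item $\sG$ is reductive if and only if $A$ is a direct sum of minimal nonzero
$\delta$-right ideals.
\item $\sG^0$ is solvable if and only if $A_{F^0}\cong\Mat_n(F^0)$ as $F^0$-algebras
and $A_{F^0}$ has $\delta$-right ideals
$\mathfrak a_1\subsetneq\dots\subsetneq\mathfrak a_n=A_{F^0}$ with
$\dim_{F^0}\mathfrak a_j=jn$.
\item If some maximal subfield of $A$ is $\delta$-stable, then $\sG^0$ is a torus.
\item If $\sR$ is a trivial torsor, then $A\cong\Mat_n(F)$ as $F$-algebras.
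\end{enumerate}
\end{theorem}

Let us recall the earlier work. Juan and Magid \cite{JM08} showed that some
Picard-Vessiot extension splits $A$, and Tsui and Wang \cite{TW} studied minimal
splitting fields by means of differential torsors. In \cite{MS24}, parts (iii)--(vi)
are reached along three different routes. For (iii) and (iv), the Tannakian equivalence
turns $\delta$-right ideals into $\sG$-stable right ideals of $\Mat_n(C)$. The group is
then embedded in $\PGL_n(C)$ and pulled back to $\GL_n(C)$, and the ideals are turned
into stable subspaces of $C^n$ (for this last step see also Sage \cite{Sage}). For (v),
the subfield is diagonalized over a finite Galois extension, the derivation is written
as $\delta^c$ plus an inner derivation, an auxiliary Picard-Vessiot extension is
constructed, and the structure theory of liouvillian extensions is applied. For (vi),
the rationality of connected linear algebraic groups is combined with the theory of
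Severi-Brauer varieties. The sequel \cite{MS26} treats iterative derivations. It keeps
the same route for its analogue of (iii), and obtains (vi) by pushing forward torsors
to $\PGL_n$.

The proof given here takes place inside the single algebra
\begin{equation}\label{two}
A\otimes_FK=B\otimes_CK,\qquad B=(A_K)^\delta\cong\Mat_n(C).
\end{equation}
This identity and the argument for (i) and (ii) are those of \cite{MS24}, and we only
condense them. The simplification is in what follows. On the left of \eqref{two} the
group acts on the scalars alone, and on the right the derivation does. Hence one
observation on reduced echelon forms moves subspaces in both directions between $A$ and
$B$. Each remaining part is then one short step:
\begin{itemize}
\item for (iii), the stable right ideals are the submodules of the faithful
$(B^\times\rtimes\sG)$-module $B$;
\item for (iv), chains of right ideals form a projective variety, and a stable chain
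triangularizes the action on its smallest member;
\item for (v), the subfield gives $n$ idempotents $e_i\in B$, and $\sG^0$ preserves the
lines $e_iBe_j$;
\item for (vi), the identity \eqref{two} already holds over $\sR$ and can be
specialized to $F$.
\end{itemize}
No result of the papers just mentioned is assumed. The textbook facts that we use are
listed in Section~\ref{quoted}.

Although projective representations play no part in this proof, we also prove the
second theorem of \cite{MS24} without the Tannakian formalism. It extends
\cite[Theorem 2]{JM08}. It also follows from the Hopf-Galois descent of \cite{TW}, and
is reproved with torsors in \cite[\S3]{MS26}.

\begin{theorem}[{\cite[Theorem 1.2]{MS24}}]\label{second}
Let $K$ be the Picard-Vessiot extension of any $\delta$-$F$-module, with
$\delta$-Galois group $\sG$. Sending $A$ to the action of $\sG$ on
$(A_K)^\delta\cong\Mat_n(C)$ gives a bijection from the isomorphism classes of
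$\delta$-$F$-central simple algebras of degree $n$ split by $K$ to the
$\PGL_n(C)$-conjugacy classes of morphisms of algebraic groups $\sG\to\PGL_n(C)$.
\end{theorem}

\subsection{Organisation of the paper}
Section~\ref{descent} contains the descent of subspaces. Parts (i) and (ii) of
Theorem~\ref{main} are proved in Section~\ref{splitting}, parts (iii) and (iv) in
Section~\ref{ideals}, and parts (v) and (vi) in Section~\ref{subfields}.
Section~\ref{projective} proves Theorem~\ref{second} and is not used elsewhere.

\section{Picard-Vessiot extensions and linear descent}\label{descent}

\subsection{Standard facts}\label{quoted}
From Picard-Vessiot theory we take the following \cite[Propositions 1.20, 1.22, 1.34
and Theorem 1.27]{vdPS}.
\begin{enumerate}
\item[(P1)] Every $\delta$-$F$-module has a Picard-Vessiot extension $K=F(Y)$, unique
up to isomorphism of $\delta$-fields over $F$.
\item[(P2)] The map $\sigma\mapsto c_\sigma=Y^{-1}\sigma(Y)$ identifies $\sG$ with a
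closed subgroup of $\GL_m(C)$. The fixed field of $\sG$ is $F$, and that of $\sG^0$ is
the algebraic closure $F^0$ of $F$ in $K$.
\end{enumerate}
Modules over a linear algebraic group are finite dimensional and rational. The group,
which may be disconnected, is \emph{reductive} if its unipotent radical is trivial.
Over $C$ we have the following.
\begin{enumerate}
\item[(G1)] A group is reductive if and only if all its modules are completely
reducible, if and only if some faithful module is completely reducible
\cite[Theorem 22.42 and Corollary 22.43]{Mil}.
\item[(G2)] A connected solvable group acting on a nonempty projective variety has a
fixed point \cite[Theorem 10.4]{Bor}.
\item[(G3)] A closed connected group of diagonal matrices is a torus \cite[8.5]{Bor}.
\end{enumerate}
Finally we use elementary Wedderburn theory \cite[Chapter 2]{GS}. A central simple
algebra stays simple after extension of scalars. A finite dimensional simple
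$C$-algebra is a matrix algebra. Every right $\Mat_n(C)$-module is a direct sum of
copies of one simple module, which has dimension $n$ and endomorphism ring $C$.

\subsection{Descent of subspaces}
We write $KX$ for the $K$-span of a subset $X$ of a $K$-space. The next proposition is
the classical argument on the field of definition of a subspace (compare
\cite[Chapter II, \S8]{Bou}).

\begin{proposition}\label{echelon}
Let $k\subseteq K$ be fields, $V$ a finite dimensional $k$-space, and $U$ a
$K$-subspace of $V\otimes_kK$. Then $U=K(U\cap V)$ in each of the following cases.
\begin{enumerate}[(a)]
\item $k=K^\delta$ for a derivation $\delta$ of $K$, and $U$ is stable under
$1\otimes\delta$.
\item $k=K^{\sH}$ for a group $\sH$ of automorphisms of $K$, and $U$ is stable under
$1\otimes\sH$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $V$ with $k^m$, and take a basis $u_1,\dots,u_r$ of $U\subseteq K^m$ in
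reduced echelon form. A vector of $U$ that vanishes in all the pivot positions is zero.
The entries of $u_i$ in these positions are $0$ or $1$. So $\delta u_i=0$ in case (a),
and $\sigma u_i-u_i=0$ for all $\sigma\in\sH$ in case (b). In both cases $u_i\in k^m$.
\end{proof}

\begin{corollary}\label{constants}
Let $L$ be a $\delta$-field with constants $C$ and $M$ a $\delta$-$L$-module. The
multiplication map $\mu\colon M^\delta\otimes_CL\to M$ is injective. Hence $M$ is
trivial if and only if $\mu$ is bijective, if and only if $M$ has a basis of constants.
\end{corollary}

\begin{proof}
Let $V\subseteq M^\delta$ be a finite dimensional $C$-subspace. The kernel of
$V\otimes_CL\to M$ is stable under $1\otimes\delta$ and meets $V$ in $0$. It is
therefore zero by Proposition~\ref{echelon}(a).
\end{proof}

Now let $K=F(Y)$ be the Picard-Vessiot extension for a $\delta$-$F$-module $M$, and put
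$V=(M_K)^\delta$. The group $\sG$ acts on $M_K$ through $K$ and commutes with $\delta$,
so it acts on $V$. The columns of $Y$ give a $C$-basis of $V$ in which $\sigma$ has
matrix $c_\sigma$. Thus $\sG$ is a closed subgroup of $\GL(V)$. The following
correspondence is well known as a consequence of the Tannakian equivalence
\cite[Corollary 2.35]{vdPS}.

\begin{corollary}\label{subspaces}
Let $\sH$ be a subgroup of $\sG$ and $F'=K^{\sH}$. The relation $KN=KW$ in $M_K$ is a
bijection between the $\delta$-stable $F'$-subspaces $N$ of $M_{F'}$ and the
$\sH$-stable $C$-subspaces $W$ of $V$. It respects dimensions, inclusions and sums, and
we have $N=KW\cap M_{F'}$ and $W=KN\cap V$.
\end{corollary}

\begin{proof}
By Corollary~\ref{constants}, $M_{F'}\otimes_{F'}K=M_K=V\otimes_CK$. So $N\mapsto KN$
and $W\mapsto KW$ are extensions of scalars. They respect dimensions, inclusions and
sums, and are undone by intersecting with $M_{F'}$ and $V$ respectively. Both take
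values among the $K$-subspaces stable under $\delta$ and $\sH$. Every such subspace $U$
is a value of both maps: Proposition~\ref{echelon} gives
$U=K(U\cap M_{F'})=K(U\cap V)$, where the first intersection is $\delta$-stable and the
second is $\sH$-stable.
\end{proof}

\section{Minimal splitting fields}\label{splitting}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $L$ splits $A$, the matrix units are a basis of constants, so $A_L$ is trivial.
Conversely, let $A_L$ be trivial and put $B=(A_L)^\delta$. By
Corollary~\ref{constants}, $\mu\colon(B\otimes_CL,1\otimes\delta)\to A_L$ is an
isomorphism of $L$-algebras with derivation. A proper nonzero ideal of $B$ would extend
to one of $A_L$, so $B$ is simple. Hence $B\cong\Mat_n(C)$ and
$A_L\cong(\Mat_n(L),\delta^c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By (i) and Corollary~\ref{constants}, $L$ splits $A$ exactly when the module $A$ has a
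fundamental matrix $Z$ over $L$. Given $Z$, the subfield $F(Z)$ of $L$ is a
Picard-Vessiot extension for $A$, hence is isomorphic to $K$ by (P1). Given an
embedding $K=F(Y)\to L$, take $Z$ to be the image of $Y$.
\end{proof}

Taking $L=K$ in the proof of (i) establishes \eqref{two}.

\section{Projective representations}\label{projective}

In this section only, $K=F(Y)$ is the Picard-Vessiot extension of an arbitrary
$\delta$-$F$-module. For a $\delta$-$F$-module $M$ put $\sS(M)=(M_K)^\delta$. For a
$\sG$-module $V$ put $\sD(V)=(V\otimes_CK)^{\sG}$, where $\sG$ acts diagonally and the
derivation is $1\otimes\delta$. These are the constructions used in \cite{MS24,MS26}.
We check directly the two properties that are needed. The second is a known form of
Hilbert's Theorem 90, and its proof is modelled on the classical one for finite Galois
extensions.

\begin{proposition}\label{ninety}
\begin{enumerate}[(a)]
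\item If $M_K$ is trivial, then the action of $\sG$ on $\sS(M)$ is rational.
\item For every $\sG$-module $V$, the multiplication map
$\sD(V)\otimes_FK\to V\otimes_CK$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $Z$ be a fundamental matrix for $M$ over $K$. Then $\sigma$ acts on $\sS(M)$ by
the constant matrix $d_\sigma=Z^{-1}\sigma(Z)$. Write $Z=p(Y)/q(Y)$, where $q$ and the
entries of $p$ are polynomials over $F$. Then
\[
q(Yc_\sigma)\,d_\sigma=Z^{-1}p(Yc_\sigma)\qquad(\sigma\in\sG).
\]
Given $\tau\in\sG$, choose a $C$-linear map $K\to C$ that does not kill
$q(Yc_\tau)=\tau(q(Y))\ne0$, and apply it to each entry. This expresses $d_\sigma$ as a
quotient of polynomials in $c_\sigma$ over $C$, with denominator nonzero at $\tau$. So
$\sigma\mapsto d_\sigma$ is regular.

(b) For $r\in K$, let $\hat r\colon\sG\to K$ be the function $g\mapsto g(r)$. The
$K$-span of these functions is a $K$-algebra. It contains the entries of
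$c_g=Y^{-1}g(Y)$ and the function $1/\det c_g=\det Y\cdot g(1/\det Y)$, hence every
regular function on $\sG$. For $v\in V$ we can therefore write
\[
gv\otimes1=\sum_i g(r_i)\,w_i\qquad(g\in\sG),
\]
with finitely many $w_i\in V\otimes_CK$ and with the $\hat r_i$ linearly independent
over $K$. Apply $\sigma\in\sG$ to this identity and compare with the identity for
$\sigma g$. We get $\sum_i(\sigma g)(r_i)\,(\sigma w_i-w_i)=0$ for all $g$, so
$\sigma w_i=w_i$. Taking $g=1$ now shows that $V\otimes_CK$ is spanned by invariant
vectors, and so has a $K$-basis of them. Since $K^{\sG}=F$, this basis is an $F$-basis
of $\sD(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By the Skolem-Noether theorem, $\PGL_n(C)$ is the automorphism group of $\Mat_n(C)$. So
conjugacy classes of morphisms $\sG\to\PGL_n(C)$ are the same as isomorphism classes of
algebras $B\cong\Mat_n(C)$ with a rational action of $\sG$ by automorphisms.

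If $K$ splits $A$, then $\sS(A)$ is such an algebra by Proposition~\ref{ninety}(a).
Given such a $B$, Proposition~\ref{ninety}(b) gives
$\sD(B)_K\cong(\Mat_n(K),\delta^c)$. The ideals and the centre of $\sD(B)$ extend to
$\Mat_n(K)$, so $\sD(B)$ is a $\delta$-$F$-central simple algebra of degree $n$ split
by $K$. Both constructions respect isomorphisms. The multiplication isomorphisms
\[
\sS(A)\otimes_CK\cong A\otimes_FK,\qquad \sD(B)\otimes_FK\cong B\otimes_CK
\]
respect products, $\delta$ and $\sG$. Taking invariants in the first gives
$\sD\sS(A)\cong A$, and taking constants in the second gives $\sS\sD(B)\cong B$.
\end{proof}

\section{Reductivity and solvability}\label{ideals}

We return to the notation of Theorem~\ref{main} and \eqref{two}. Thus $\sG$ is a closed
subgroup of $\GL(B)$ consisting of algebra automorphisms.

Apply Corollary~\ref{subspaces} to $M=A$ and $V=B$. The subrings $A_{F'}$ and $B$ both
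span $A_K$. So $N$ is a right ideal of $A_{F'}$ if and only if $KN=KW$ is a right ideal
of $A_K$, if and only if $W$ is a right ideal of $B$. In view of (P2),
\begin{equation}\label{dictionary}
\begin{aligned}
\{\delta\text{-right ideals of }A\}
&\longleftrightarrow\{\sG\text{-stable right ideals of }B\},\\
\{\delta\text{-right ideals of }A_{F^0}\}
&\longleftrightarrow\{\sG^0\text{-stable right ideals of }B\}
\end{aligned}
\end{equation}
are bijections respecting dimensions, inclusions and sums. Note also that the unit
group $B^\times\cong\GL_n(C)$ spans $B$. The right ideals of $B$ are therefore the
subspaces stable under right multiplication by $B^\times$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We use the familiar device of merging two compatible actions into one action of a
semidirect product. The algebraic group $\sP=B^\times\rtimes\sG$ acts on $B$ by
\[
(u,\sigma)\cdot x=\sigma(x)\,u^{-1}.
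\]
The action is faithful: if $(u,\sigma)$ acts trivially, then $x=1$ gives $u=1$, and so
$\sigma=1$. The submodules are the $\sG$-stable right ideals. By \eqref{dictionary} and
(G1), $A$ is a direct sum of minimal $\delta$-right ideals if and only if $\sP$ is
reductive.

If $\sP$ is reductive, so is its quotient $\sG$, by (G1). If $\sG$ is reductive, the
unipotent radical of $\sP$ has trivial image in $\sG$. It is then a connected normal
unipotent subgroup of $B^\times\cong\GL_n(C)$, hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Let $X$ be the set of chains $I_1\subset\dots\subset I_n=B$ of right ideals with
$\dim_CI_j=jn$. It is nonempty, as we may take for $I_j$ the matrices whose last $n-j$
rows vanish. It is the fixed locus of $B^\times$ in a variety of partial flags of
subspaces of $B$, hence is projective, and $\sG^0$ acts on it.

Suppose that $\sG^0$ is solvable. By (G2) it fixes a point of $X$, and
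\eqref{dictionary} gives the chain $\mathfrak a_1\subsetneq\dots\subsetneq\mathfrak a_n$.
Right multiplication on $\mathfrak a_1$ is a homomorphism
$(A_{F^0})^{\mathrm{op}}\to\mathrm{End}_{F^0}(\mathfrak a_1)\cong\Mat_n(F^0)$. It is
injective by simplicity and onto by dimension. Transposing, $A_{F^0}\cong\Mat_n(F^0)$.

Conversely, a chain $(\mathfrak a_j)$ gives a point $(I_j)$ of $X$ fixed by $\sG^0$. We
claim that $\sG^0$ acts faithfully on $I_1$. If $\sigma$ fixes $I_1$ pointwise, then
$x\sigma(b)=\sigma(xb)=xb$ for $x\in I_1$ and $b\in B$. So $\sigma(b)-b$ lies in the
right annihilator of $I_1$, which is a proper two-sided ideal of $B$ and hence zero.
This proves the claim. Next, $\sG^0$ preserves the decreasing sequence of subspaces
\[
V_j=\{x\in I_1\mid xI_j=0\}\cong\mathrm{Hom}_B(B/I_j,I_1).
\]
By dimension, $I_1$ is the simple $B$-module and $B/I_j\cong I_1^{\oplus(n-j)}$. Thus
$\dim_CV_j=n-j$, and the $V_j$ form a complete flag in $I_1$. So $\sG^0$ embeds in a
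group of triangular matrices and is solvable.
\end{proof}

\section{Stable maximal subfields and trivial torsors}\label{subfields}

\subsection{Stable maximal subfields}

\begin{proof}[Proof of Theorem \ref{main}(v)]
Let $E$ be a $\delta$-stable maximal subfield. By Corollary~\ref{subspaces}, the
subalgebra $D=KE\cap B$ has dimension $n$ over $C$. Since $E$ is separable over $F$,
the ring $KE\cong E\otimes_FK$ is commutative and reduced. Hence so is $D$, and
$D\cong C^n$. The group $\sG$ preserves $D$, so it permutes the primitive idempotents
$e_1,\dots,e_n$ of $D$, and the connected group $\sG^0$ fixes each of them. It
therefore preserves each summand of
\[
B=\bigoplus_{i,j}e_iBe_j .
\]
These $n^2$ summands are nonzero because $B$ is simple, so they are lines. Thus $\sG^0$
is diagonal in a basis of $B$, and is a torus by (G3).
\end{proof}

\begin{remark}\label{convention}
The condition $[E:F]=n$ is also the one used in the proof in \cite{MS24}. It cannot be
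replaced by maximality under inclusion. Let $F$ be the algebraic closure of
$\mathbb C(x)$, so that $F$ is maximal under inclusion among the subfields of
$A=\Mat_2(F)$. Let $e_{12}$ be the usual matrix unit, and give $A$ the derivation
$a\mapsto\delta^c(a)+x^{-1}(ae_{12}-e_{12}a)$. The constants over $F(\log x)$ are
$T\,\Mat_2(\mathbb C)\,T^{-1}$, where $T=1+(\log x)e_{12}$. Hence $K=F(\log x)$, and
$\sG$ is the additive group.
\end{remark}

\subsection{Trivial torsors}
The isomorphism $A\otimes_F\sR\cong\Mat_n(\sR)$ used below appears in
\cite[\S3]{MS26}, where it comes from the Tannakian description of torsors. It can be
read off from the definition of $\sR$.

\begin{proof}[Proof of Theorem \ref{main}(vi)]
The columns of $Y$ are the coordinates of a $C$-basis of $B$ in an $F$-basis of $A$.
Since $Y\in\GL_{n^2}(\sR)$, this basis of $B$ is also an $\sR$-basis of the subring
$A\otimes_F\sR$ of $A_K$. Hence
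\[
A\otimes_F\sR=B\otimes_C\sR\cong\Mat_n(\sR)
\]
as $\sR$-algebras. Extending scalars along an $F$-algebra homomorphism $\sR\to F$ gives
$A\cong\Mat_n(F)$.
\end{proof}

\end{document}
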